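\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmduality}{Theorem \ref{thm:duality}}
\newtheorem*{thmclass}{Theorem \ref{thm:class}}
\newtheorem*{thmgeneral}{Theorem \ref{thm:general}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\calA{\mathcal{A}}
\def\calG{\mathcal{G}}
\def\calO{\mathcal{O}}
\newcommand{\YG}{\overline{Y}_{\calG}}
\newcommand{\SG}{\Sigma_{\calG}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
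\DeclareMathOperator{\Cone}{Cone}

\title[Wonderful compactifications and Chow equivalence]{Wonderful compactifications of hypersurface arrangements and toric Chow equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the wonderful compactification of an essential hypersurface arrangement in a product of projective spaces is Chow-equivalent to the toric variety of its nested set fan. For any building set, this happens if and only if the Chow ring of the fan satisfies Poincar\'e duality over $\Z$. We also classify the arrangements for which it happens for every building set. Both results rest on a description of the kernel and cokernel of the comparison map that is valid in any smooth projective ambient variety.
\end{abstract}

\maketitle

\section{Introduction}

To an essential hyperplane arrangement in projective space and a building set $\calG$, De Concini and Procesi \cite{DCP} attach a wonderful compactification $\YG$, and Feichtner and Yuzvinsky \cite{FY} attach a nested set fan $\SG$. The first is a subvariety of the toric variety $X_{\SG}$ of the second, and the inclusion is a Chow equivalence: it induces an isomorphism of Chow rings. Clader, Damiolini, Li, and Ramadas \cite{CDLR} extended this statement to product arrangements, which are arrangements in $\P^{k_1}\times\cdots\times\P^{k_n}$ of hyperplanes pulled back from the factors. They used it to compute the Chow ring of the moduli space $\overline{\mathcal L}^r_n$ of rational curves with cyclic action, and they cautioned that no such statement should be expected for general arrangements.

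In this paper we remove the product hypothesis and find exactly when the conclusion survives. We allow any arrangement of hypersurfaces whose intersections are smooth and connected, which is the setting of Li's simple arrangements \cite{Li1}. We call such an arrangement essential if, for every point $y$, the union of the members that miss $y$ has affine complement. For product arrangements this is the essentiality assumed in \cite{CDLR}.

\begin{thmduality}
Let $\calA$ be an essential hypersurface arrangement in $\P^{k_1}\times\cdots\times\P^{k_n}$, and let $\calG$ be any building set. Then $\SG$ is a unimodular fan, and $\YG$ is the closure of the complement of $\calA$ in $X_{\SG}$. The inclusion $\YG\hookrightarrow X_{\SG}$ is a Chow equivalence if and only if $A^*(X_{\SG})$ satisfies Poincar\'e duality over $\Z$.
\end{thmduality}

Thus the fan alone decides the question. Duality over $\Q$ is not sufficient, even for an isomorphism of rational Chow rings (Example~\ref{ex:rational}).

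The theorem of \cite{CDLR} holds for all building sets at once, and the arrangements with this property can be described explicitly. Let $\Gamma(\calA)$ be the hypergraph on $[n]=\{1,\dots,n\}$ that records which factors appear in the equation of each member of $\calA$, omitting the members that involve only one factor. We say that $\Gamma(\calA)$ is thin if it is a graph, every edge has an endpoint $i$ with $k_i=1$, and the interior vertices of every path satisfy $\sum(k_i-1)\le 1$. In Section~\ref{sec:class} we write down a homomorphism $\partial$ of finitely generated abelian groups that depends only on the intersection poset and the multidegrees.

\begin{thmclass}
For an essential hypersurface arrangement $\calA$ in $Y=\P^{k_1}\times\cdots\times\P^{k_n}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\YG\hookrightarrow X_{\SG}$ is a Chow equivalence for every building set;
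\item[(b)] it is a Chow equivalence for the maximal building set;
\item[(c)] $\partial$ is surjective, and either $\Gamma(\calA)$ is thin or $Y$ is one of $(\P^1)^3$ and $\P^2\times\P^2$.
\end{enumerate}
\end{thmclass}

In particular, if no factor is $\P^1$ and $Y\ne\P^2\times\P^2$, then product arrangements are the only ones satisfying (a). When $\P^1$ factors are present there are many others, including one that yields the Fulton--MacPherson space $\P^1[n]$.

Our starting point is a result about an arbitrary smooth projective variety $Y$. The usual presentation defines a ring $A^*(\SG)$ and a map $\varphi_{\calG}\colon A^*(\SG)\to A^*(\YG)$. For each intersection $F$ of the arrangement, we define a ring $R_F$ by explicit generators and relations, together with a map $\varphi_F\colon R_F\to A^*(F)$.

\begin{thmgeneral}[See Section~\ref{subsec:comparison} for the notation]
The map $\varphi_{\calG}$ vanishes on an explicit ideal $J_{\calG}$ generated by quadrics. The induced map on $A^*(\SG)/J_{\calG}$ is a direct sum of shifted copies of the maps $\varphi_F$.
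\end{thmgeneral}

We now compare these statements with earlier work. Gross \cite{Gro} proved Chow equivalence for tropical compactifications of linear varieties, and Schock \cite{Sch} extended it to quasilinear varieties. Aksnes, Amini, Piquerez, and Shaw \cite{AAPS} characterized the sch\"on varieties that are cohomologically tropical, meaning that the tropicalization computes the rational cohomology of every closed stratum; see \cite{Aks} for arrangements of plane curves. Their criterion combines duality for all star fans with a purity condition on the Hodge structures of all open strata. Theorem~\ref{thm:duality} involves a single ring and no condition on strata, and it gives Chow equivalences for varieties that are neither quasilinear nor cohomologically tropical (Example~\ref{ex:FM}). For general wonderful compactifications, Li \cite{Li2} computed the Chow groups, and Gallardo, Gonz\'alez-Anaya, and Gonz\'alez \cite{GGG} recently presented $A^*(\YG)$ as an $A^*(Y)$-algebra, assuming that every restriction $A^*(Y)\to A^*(F)$ is surjective. Those results take the Chow rings of the intersections as input and make no comparison with the fan. We use Li's theorem throughout.

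\begin{remark}
We do not treat arrangements with disconnected or singular intersections, or with members of higher codimension. Essentiality is not needed in Theorem~\ref{thm:general}.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:general} treats an arbitrary ambient variety and reduces both Chow equivalence and Poincar\'e duality to statements about the rings $R_F$. Section~\ref{sec:products} analyzes these rings in products of projective spaces and proves Theorem~\ref{thm:duality}. Section~\ref{sec:class} proves Theorem~\ref{thm:class} and gives examples.

\section{Wonderful compactifications of hypersurface arrangements}
\label{sec:general}

In this section, $Y$ is any smooth connected projective variety over $\C$. Chow rings have integer coefficients.

\subsection{Background on arrangements and nested sets}

A {\bf hypersurface arrangement} is a finite set $\calA$ of smooth connected hypersurfaces in $Y$ such that every nonempty scheme-theoretic intersection of members is smooth and connected. These nonempty intersections, including $Y$, are the {\bf flats}. We write $h,h',h_j$ for the divisor classes of members $H,H',H_j$, and $h^B=\prod_{H\in B}h$ for $B\subseteq\calA$.

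A subset $B\subseteq\calA$ is {\bf transverse} if its intersection is nonempty and has codimension $|B|$. A {\bf circuit} is a minimal subset that has nonempty intersection and is not transverse. The members containing a flat $F$ define a linear arrangement in the normal space to $F$ at any point. Its intersection lattice is the poset of flats containing $F$, and the independent sets of its matroid are the transverse sets. We call this the {\bf matroid at $F$}.

We recall the following from \cite{Li1}. A set $\calG$ of proper flats is a {\bf building set} if, for each proper flat $F$, the inclusion-minimal elements of $\calG$ containing $F$ meet transversally with intersection $F$. These elements are the {\bf factors} of $F$. Every building set contains $\calA$, and the {\bf maximal building set} consists of all proper flats. A subset $T\subseteq\calG$ is {\bf nested} if it consists of the factors of the flats in a chain. Subsets of nested sets are nested. If $T$ is nested, then $F_T:=\bigcap_{G\in T}G$ is a flat whose factors are the minimal elements of $T$. Since the conormal spaces of the factors are independent, this has two consequences:
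\begin{enumerate}
\item[(N1)] if $G\in\calG$ contains $F_T$, then $G$ contains an element of $T$;
\item[(N2)] if all members of a circuit contain $F_T$, then they all contain one and the same element of $T$.
\end{enumerate}

The {\bf wonderful compactification} $\pi\colon\YG\to Y$ is the closure of $Y^\circ:=Y\setminus\bigcup_{H}H$ in $\prod_{G\in\calG}\mathrm{Bl}_GY$. It is smooth, and its boundary is a simple normal crossings divisor with a component $D_G$ lying over each $G\in\calG$. The intersection $D_T=\bigcap_{G\in T}D_G$ is nonempty exactly when $T$ is nested. The order of vanishing along $D_G$ is the multiplicity along $G$, so
\begin{equation}\label{eq:pullback}
\pi^*H=\sum_{G\subseteq H}D_G .
\end{equation}

For $T$ nested and $G\in T$, set $T_{>G}=\{G'\in T\mid G'\supsetneq G\}$ and $d_{T,G}=\dim F_{T_{>G}}-\dim G$. A vector $\mu\in\Z_{\ge0}^{\calG}$ is {\bf admissible} if its support $T$ is nested and $\mu_G<d_{T,G}$ for all $G\in T$. We then write $F_\mu=F_T$, and we call the flats of this form {\bf relevant}. They are $Y$ and the proper flats none of whose factors is a hypersurface. We need the following theorem of Li.

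\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{Li2}}]\label{thm:Li}
For admissible $\mu$ with support $T$, let $j\colon D_T\to\YG$ and $g\colon D_T\to F_\mu$ be the natural maps. The homomorphisms $\alpha\mapsto j_*\big(g^*\alpha\cdot\prod_{G\in T}D_G^{\mu_G-1}\big)$ give an isomorphism
\[\bigoplus_{\mu\text{ admissible}}A^{*-|\mu|}(F_\mu)\xrightarrow{\ \sim\ }A^*(\YG).\]
\end{theorem}

\subsection{The comparison map}\label{subsec:comparison}

Let $M$ be the kernel of $\Z^{\calA}\to\Pic Y$, and let $e_H\in M^\vee$ be the coordinate functionals. Set $v_G=\sum_{H\supseteq G}e_H$, and let $\SG$ be the collection of cones $\sigma_T=\Cone\{v_G\mid G\in T\}$ for nested $T$. For product arrangements, this is the nested set fan of \cite{CDLR}.

Let $\widetilde A$ be the quotient of $\Z[x_G\mid G\in\calG]$ by the monomials $x^T=\prod_{G\in T}x_G$ with $T$ not nested. It is an algebra over $\Z[t]=\Z[t_H\mid H\in\calA]$ via $t_H\mapsto\sum_{G\subseteq H}x_G$. Define
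\[S:=\Z[t]\Big/\Big(\sum_Hm_Ht_H\ \Big|\ m\in M\Big),\qquad A^*(\SG):=\widetilde A\otimes_{\Z[t]}S .\]
The degree-one part of $S$ is the subgroup of $\Pic Y$ generated by $\calA$, so we denote the image of $t_H$ by $h$. Whenever the nested sets index the cones of a unimodular fan, this is the standard presentation of $A^*(X_{\SG})$. By \eqref{eq:pullback}, there is in all cases a homomorphism of $S$-algebras
\[\varphi_{\calG}\colon A^*(\SG)\to A^*(\YG),\qquad x_G\mapsto D_G.\]

\begin{definition}\label{def:RF}
For a flat $F$, let $I_F\subseteq S$ be the ideal generated by the following elements, where $H_1,\dots,H_m\in\calA$, $m\ge0$, and $E=F\cap H_1\cap\dots\cap H_m$:
\begin{enumerate}
\item[(R1)] $h_1\cdots h_m$, if $E=\emptyset$;
\item[(R2)] $h_1\cdots h_m(h-h')$, if $E\neq\emptyset$ and $H,H'$ belong to a circuit whose other members all contain $E$.
\end{enumerate}
Set $R_F=S/I_F$. Let $J_{\calG}\subseteq A^*(\SG)$ be the ideal generated by the quadrics $x_G(h-h')$, where $H,H'$ belong to a circuit whose members all contain $G$.
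\end{definition}

If $H,H'$ belong to a circuit, they cut the same divisor on the intersection of its other members, so $h-h'$ restricts to zero there. Moreover, $h_1\cdots h_m\cap[F]$ is the pushforward of a class on $E$. Hence restriction defines a map $\varphi_F\colon R_F\to A^*(F)$, and $\varphi_{\calG}(J_{\calG})=0$.

\begin{theorem}\label{thm:general}
For any hypersurface arrangement and any building set, the map
\begin{equation}\label{eq:decomp}
\bigoplus_{\mu\text{ admissible}}R_{F_\mu}\longrightarrow A^*(\SG)/J_{\calG},\qquad (s_\mu)\mapsto\sum_\mu s_\mu x^\mu,
\end{equation}
is an isomorphism of $S$-modules. With the $\mu$th summand shifted in degree by $|\mu|$, we have
\[(\ker\varphi_{\calG})/J_{\calG}\cong\bigoplus_\mu\ker\varphi_{F_\mu},\qquad \coker\varphi_{\calG}\cong\bigoplus_\mu\coker\varphi_{F_\mu}.\]
In particular, $\varphi_{\calG}$ is an isomorphism if and only if $J_{\calG}=0$ and $\varphi_F$ is an isomorphism for every relevant flat $F$.
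\end{theorem}

We will prove \eqref{eq:decomp} before tensoring with $S$. Let $\widetilde I_F\subseteq\Z[t]$ and $\widetilde J\subseteq\widetilde A$ be given by the formulas of Definition~\ref{def:RF}, with $t_H$ in place of $h$. For a flat $E$, introduce a variable $\tau_c$ for each connected component $c$ of the matroid at $E$. Define $\rho_E\colon\Z[t]\to\Z[\tau]$ by $t_H\mapsto\tau_c$ if $H\in c$, and $t_H\mapsto0$ if $H\not\supseteq E$.

\begin{lemma}\label{lem:local}
We have $\widetilde I_F=\bigcap_{E\subseteq F}\ker\rho_E$.
\end{lemma}

\begin{proof}
Let $E\subseteq F$, and consider a generator of $\widetilde I_F$. It is killed by $\rho_E$ if some $H_j$ does not contain $E$. Otherwise it has type (R2), and $E$ lies in neither or both of $H,H'$. In the latter case, $H$ and $H'$ are in the same component. Thus $\rho_E(\widetilde I_F)=0$.

For each flat $E\subseteq F$, fix a minimal set $B_E\subseteq\calA$ cutting $E$ out of $F$. Such sets are the bases of a contraction of the matroid at $E$, so any two are joined by single exchanges. Each exchange changes $t^{B_E}$ by a generator of type (R2). Again by (R2), we have $t^{B_E}(t_H-t_{H'})\in\widetilde I_F$ when $H,H'$ lie in the same component at $E$. A monomial whose variables cut the empty set out of $F$ lies in $\widetilde I_F$. Therefore any $s\in\Z[t]$ is congruent modulo $\widetilde I_F$ to a sum $\sum_{E\subseteq F}t^{B_E}p_E$, where $p_E$ involves only one chosen variable from each component at $E$. If $s\notin\widetilde I_F$, take $E$ maximal with $p_E\ne0$. Since $\rho_E(t^{B_{E'}})=0$ unless $E'\supseteq E$, we obtain $\rho_E(s)=\rho_E(t^{B_E}p_E)\neq0$.
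\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that $\bigoplus_\mu\Z[t]/\widetilde I_{F_\mu}\to\widetilde A/\widetilde J$ is a well-defined isomorphism. Tensoring with $S$ then gives \eqref{eq:decomp}. The other statements follow, because the projection formula shows that \eqref{eq:decomp} and Theorem~\ref{thm:Li} identify the map induced by $\varphi_{\calG}$ with $\bigoplus_\mu\varphi_{F_\mu}$.

\emph{The map is well-defined.} We check that $x^T\widetilde I_{F_T}\subseteq\widetilde J$ for nested $T$. In the notation of Definition~\ref{def:RF}, the product $x^Tt_{H_1}\cdots t_{H_m}$ is a sum of monomials whose supports $T'$ are nested and satisfy $F_{T'}\subseteq E$. In case (R1) there are no such monomials. In case (R2) we have $E\cap H=E\cap H'$, and we claim that $x^{T'}(t_H-t_{H'})\in\widetilde J$. If $F_{T'}\subseteq H$, the whole circuit contains $F_{T'}$, and the claim follows from (N2). Otherwise, neither $H$ nor $H'$ contains an element of $T'$. If $T'\cup\{G\}$ is nested and $G\subseteq H$, then $H'$ contains $F_{T'}\cap G$, so $G\subseteq H'$ by (N1). By symmetry, $x^{T'}t_H=x^{T'}t_{H'}$.

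\emph{The map is surjective.} Here we adapt the relations of \cite{DCP,FY}. Let $T$ be nested, $G\in T$, and $d=d_{T,G}$. Choose $H_1,\dots,H_d$ cutting $G$ out of $F_{T_{>G}}$. Then
\begin{equation}\label{eq:straighten}
x^{T_{>G}}\prod_{j=1}^d\Big(t_{H_j}-\sum_{G'\subseteq G}x_{G'}\Big)=0\quad\text{in }\widetilde A.
\end{equation}
Indeed, the $j$th factor is the sum of the $x_{G'}$ with $G'\subseteq H_j$ and $G'\not\subseteq G$. So the support of each monomial in the expansion has intersection contained in $G$ but no element contained in $G$, and by (N1) it is not nested. Order monomials $x^\nu$ first by degree and then by $\sum\nu_G\dim G$. Equation \eqref{eq:straighten} expresses $x^{T_{>G}}x_G^d$ as a $\Z[t]$-linear combination of smaller monomials. By induction, the admissible monomials generate $\widetilde A$ over $\Z[t]$.

\emph{The map is injective.} Suppose that $\sum s_\mu x^\mu\in\widetilde J$, and fix a flat $E$. The normal space to $E$ at a point splits as $\bigoplus_cV_c$ according to the components of the matroid at $E$. On a product of copies of $\P^N$ indexed by these components, let $L_c$ be the $c$th hyperplane bundle, and let $Y_N$ be the projective completion of $\bigoplus_cV_c\otimes L_c$. Each $H\in c$ gives a linear form on $V_c$, and hence a hypersurface in $Y_N$. The class of this hypersurface depends only on $c$, and it restricts to $c_1(L_c)$ on the zero section.

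These hypersurfaces form an arrangement whose flats correspond to the flats containing $E$, the smallest being the zero section. Let $W$ be its wonderful compactification for the building set $\{G\in\calG\mid G\supseteq E\}$. Sending $x_G$ to $D_G$ if $G\supseteq E$, and to zero otherwise, defines a ring map $\widetilde A/\widetilde J\to A^*(W)$. By Theorem~\ref{thm:Li} for $W$, whenever $F_\mu\supseteq E$ the image of $s_\mu$ vanishes on the corresponding flat of $Y_N$, and therefore on the zero section. For large $N$, this says that $\rho_E(s_\mu)=0$. As $E$ was arbitrary, Lemma~\ref{lem:local} gives $s_\mu\in\widetilde I_{F_\mu}$.
\end{proof}

\subsection{Poincar\'e duality}

The rings $A^*(\SG)$ and $R_F$ carry the pairings $\deg\varphi_{\calG}(\alpha\beta)$ and $\deg\varphi_F(\alpha\beta)$. We say that one of these rings satisfies {\bf Poincar\'e duality over $\Z$} if it is free of finite rank and its pairing is unimodular. For a unimodular fan $\SG$, the first pairing depends only on the fan: in degree $\dim Y$ the ring is spanned by the $x^T$, and each corresponding $D_T$ is a reduced point. The next result is the analogue for $A^*(\SG)$ of a theorem of Petersen \cite{Pet} about $A^*(\YG)$.

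\begin{proposition}\label{prop:PD}
The pairing on $A^*(\SG)/J_{\calG}$ can be put in block triangular form, with diagonal blocks equal up to sign to the pairings on the rings $R_{F_\mu}$. Hence $A^*(\SG)$ satisfies Poincar\'e duality over $\Z$ if and only if $J_{\calG}=0$ and $R_F$ satisfies it for every relevant flat $F$.
\end{proposition}

\begin{proof}
List $\calG=\{G_1,\dots,G_N\}$ by increasing dimension, and let $\YG=Y_N\to\dots\to Y_0=Y$ be the corresponding sequence of blow-ups. The divisor $D_{G_k}$ is the pullback of the exceptional divisor of $Y_k\to Y_{k-1}$ \cite[Lemma 3.4]{Li2}. Fix a nested set $T$, and let $Z_k\subseteq Y_k$ be the intersection of the transforms of the $G_j\in T$ with $j>k$. We use \cite[Proposition 2.7]{Li2}. If $G_k\notin T$, then $Z_k\to Z_{k-1}$ is birational. If $G_k\in T$, then $Z_k$ is the blow-up of its smooth image in $Y_{k-1}$ along $Z_{k-1}$, which has codimension $d=d_{T,G_k}$ there, and the exceptional divisor is cut out by $D_{G_k}$. In this case $D_{G_k}^{\,e}\cdot[Z_k]$ pushes forward to zero for $0<e<d$, and to $\pm[Z_{k-1}]$ for $e=d$.

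For admissible $\nu$ with support $T$, define an admissible $\nu^*$ with the same support by $\nu^*_G=d_{T,G}-\nu_G$. Write $\mu<\nu$ if $\mu_{G_k}<\nu_{G_k}$ at the largest index $k$ where they differ. Pushing forward one step at a time gives
\[\pi_*\varphi_{\calG}(x^\mu x^{\nu^*})=0\ \text{ for }\mu<\nu,\qquad \pi_*\varphi_{\calG}(x^\nu x^{\nu^*})=\pm[F_\nu].\]
With \eqref{eq:decomp}, this proves the first claim. The second follows because $J_{\calG}$ lies in the radical of the pairing.
\end{proof}

\section{Arrangements in products of projective spaces}\label{sec:products}

From now on, $Y=\P^{k_1}\times\dots\times\P^{k_n}$ with all $k_i\ge1$. A {\bf hyperplane} is the pullback of a hyperplane from one factor, and $a_i$ denotes the hyperplane class of the $i$th factor. A hypersurface {\bf involves} the factors in which it has positive degree. The arrangement $\calA$ is {\bf essential} if $Y\setminus\bigcup_{H\not\ni y}H$ is affine for every $y\in Y$.

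\subsection{The toric embedding}

We begin by making essentiality concrete. The argument is a simple case of the analysis of polynomial systems with a single solution, for which see \cite{EG}.

\begin{lemma}\label{lem:essential}
A hypersurface arrangement in $Y$ is essential if and only if, in suitable coordinates, it contains all coordinate hyperplanes of all factors.
\end{lemma}

\begin{proof}
If $\calA$ contains these hyperplanes, then the members missing any given point form an ample divisor. Conversely, let $\calA$ be essential, and fix $i$. The members involving $i$ have no common point $y$, since otherwise $Y\setminus\bigcup_{H\not\ni y}H$ would contain a copy of $\P^{k_i}$. Among them, choose a minimal set $B$ with empty intersection. By minimality, every proper subset $B'$ is transverse. Thus $h^B=0$ and $h^{B'}\ne0$ in $A^*(Y)$.

The nonzero terms in the expansion of such a product are positive. They correspond to assignments of each member to a factor that it involves, with the $j$th factor used at most $k_j$ times. By Hall's theorem, $|B|=1+\sum_{j\in I}k_j$, where $I$ is the set of factors involved in $B$. Hence, for each $H\in B$, the set $B\setminus\{H\}$ cuts out a single reduced point of $\prod_{j\in I}\P^{k_j}$. It therefore has exactly one assignment, and each member has degree one in its assigned factor.

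If a member assigned to $i$ involved some $j\neq i$, we could exchange it with a member assigned to $j$. So the $k_i$ members assigned to $i$ are hyperplanes. Since $H$ was arbitrary, $B$ contains $k_i+1$ hyperplanes from the $i$th factor. Their product is zero, so they make up all of $B$ and have empty intersection.
\end{proof}

For the rest of the paper, $\calA$ is essential. In particular, $S=\Z[a_1,\dots,a_n]$. Also $a_i^{k_i+1}$ vanishes in $R_Y$ and in $A^*(\SG)$, so $\varphi_Y$ is an isomorphism and $A^*(\SG)$ is an $A^*(Y)$-algebra.

\begin{proposition}\label{prop:embedding}
For every building set, $\SG$ is a unimodular fan whose cones are indexed by the nested sets. There is a closed embedding $\iota\colon\YG\to X_{\SG}$ that takes $Y^\circ$ into the torus and satisfies $\iota^*=\varphi_{\calG}$.
\end{proposition}

\begin{proof}
Let $Z$ be the total space of $\bigoplus\calO(H)$, where $H$ runs over the members other than the coordinate hyperplanes. This is a smooth toric variety with character lattice $M$ and ray generators $e_H$ for $H\in\calA$. The equations of the members embed $Y$ in $Z$, and the invariant divisor $Z_H$ restricts to $H$. For each flat $F$, the vectors $e_H$ with $H\supseteq F$ span a cone $\tau_F$ of the fan of $Z$. The cones $\sigma_T$ with $F_T\supseteq F$ form a unimodular fan inside $\tau_F$ \cite[Sections 5 and 6]{FY}. By (N1), the relative interior of $\sigma_T$ lies in that of $\tau_{F_T}$. Hence distinct nested sets give cones with disjoint relative interiors, and $\SG$ is a unimodular fan.

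By \eqref{eq:pullback}, a character $m\in M$ has order $\langle m,v_G\rangle$ along $D_G$. So the inclusion of $Y^\circ$ in the torus extends to a map from $\YG\setminus\bigcup_{G\notin T}D_G$ to the affine chart of $\sigma_T$. These maps glue to a morphism $\iota$ with $\iota^*x_G=D_G$.

Let $G\in\calG$ and $Z_G=\bigcap_{H\supseteq G}Z_H$. Given a nested set $T$, apply (N1) to the set of elements of $T$ not contained in $G$. Their intersection does not lie in $G$, so some $H\supseteq G$ contains none of them. On the chart of $\sigma_T$, the equation of this $Z_H$ divides that of every $Z_{H'}$ with $H'\supseteq G$. Thus $X_{\SG}\to Z$ lifts to $\mathrm{Bl}_{Z_G}Z$. Since $Z_G\cap Y=G$ as schemes, we have a closed embedding
\[\YG\subseteq\prod_G\mathrm{Bl}_GY\subseteq\prod_G\mathrm{Bl}_{Z_G}Z.\]
It factors through $\iota$, so $\iota$ is a closed embedding.
\end{proof}

\subsection{The diagram of a flat}

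For a flat $F$, let $\Ann(F)\subseteq S$ be the annihilator of $[F]\in A^*(Y)$, and let $\Ann^1(F)$ be its degree-one part. Note that $\Ann(F)/I_F$ is the radical of the pairing on $R_F$.

\begin{lemma}\label{lem:cut}
Let $F$ be a flat.
\begin{enumerate}
\item[(a)] Let $m\in S$ be a monomial. If $m[F]=0$, then $m\in I_F$. Otherwise, there is a set $B\subseteq\calA$ of hyperplanes with $h^B=m$ that cuts $F$ transversally in a flat of class $m[F]$.
\item[(b)] All coefficients of $[F]$ in the monomial basis are $0$ or $1$. In particular, all members of $\calA$ are multilinear.
\item[(c)] If $B$ is transverse, then the bipartite graph on $B\sqcup[n]$ that joins each member to the factors it involves is a forest.
\item[(d)] The kernel of $\Pic Y\to\Pic F$ is $\Ann^1(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No flat lies in all coordinate hyperplanes of one factor. So for each variable of $m$ in turn, we may intersect with a hyperplane of that class not containing the current flat, stopping if the intersection becomes empty. This proves (a). Part (b) follows by taking $\deg m=\dim F$, since a flat of dimension zero is a reduced point.

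For (c), a cycle through $H_1,i_1,\dots,H_s,i_s$ would give the monomial $a_{i_1}\cdots a_{i_s}$ a coefficient of at least two in $[H_1\cap\dots\cap H_s]$, contradicting (b).

For (d), choose $\nu$ with $|\nu|=\dim F$ and $\deg(a^\nu[F])=1$. General linear projections of the factors map $F$ birationally to $\prod_i\P^{\nu_i}$, so $F$ is rational. If $\lambda[F]=0$, then $\lambda|_F$ is numerically trivial by the Hodge index theorem, and hence trivial. The converse is clear.
\end{proof}

Let $B$ be a transverse set cutting out $F$, and start with $Y'=Y$. Whenever a member of $B$ involves just one positive-dimensional factor of $Y'$, it cuts a hyperplane in that factor. We then intersect $Y'$ with it and discard it from $B$. When this process stops, $F$ is cut out of $Y'=\prod_{v\in V}\P^{l_v}$, with all $l_v\ge1$, by multilinear equations that each involve a set $\eta\subseteq V$ of at least two factors.

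We call the hypergraph on $V$ with these hyperedges $\eta$ and vertex weights $l_v$ a {\bf diagram} of $F$. By Lemma~\ref{lem:cut}(c), it is a hyperforest. The class of $F$ in $Y'$ is
\[f=\prod_\eta h_\eta\ \in\ \Z[a_v\mid v\in V]/(a_v^{l_v+1}),\qquad h_\eta=\sum_{v\in\eta}a_v.\]

\begin{definition}\label{def:thin}
A weighted hypergraph is {\bf thin} if every hyperedge consists of two vertices, at least one of weight $1$, and the interior vertices of every simple path satisfy $\sum(l_v-1)\le1$. A weighted hyperforest is {\bf free} if the distinct nonzero elements of the form $mf$, with $m$ a monomial, are linearly independent.
\end{definition}

Suppose that a vertex $v$ lies in a single hyperedge, and that this hyperedge is $\{u,v\}$ with $l_u=1$. To {\bf prune} $v$ is to delete it together with this hyperedge. A {\bf core} of a hypertree is the result of pruning for as long as possible. A {\bf star} is a vertex of weight $2$ joined by edges to leaves of weight $1$. A {\bf triple} is a single hyperedge on three vertices of weight $1$.

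A hypertree is thin exactly when its core is a vertex or a star. Indeed, pruning does not affect thinness. In a thin tree that cannot be pruned, the neighbor of each leaf is a non-leaf of weight at least $2$, and the path condition allows only one such vertex, of weight exactly $2$.

\begin{lemma}\label{lem:core}
The core of each component of a free hyperforest is a vertex, a star, or a triple.
\end{lemma}

\begin{proof}
Freeness is preserved by two operations. The first is lowering a weight $l_v$ by one, where a vertex that reaches weight zero is deleted from its hyperedges. This holds because pushforward from a hyperplane is injective and takes the new class to $a_vf$.

The second is passing to a connected set of hyperedges, with vertex set $V'$ and class $f'$. Write $f=f'g$. Root the hyperforest at $V'$, and at any vertex of each other component, and choose a child vertex in each hyperedge occurring in $g$. These children are distinct and lie outside $V'$. So there is a monomial $m_0$ such that $m_0g$ pushes forward to a positive integer on $\prod_{v\in V'}\P^{l_v}$. Multiplication by $m_0g$ is then injective on the Chow ring of this product, and it takes $mf'$ to $mm_0f$.

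In particular, the core is free. Suppose that it has exactly one hyperedge and is not a triple. Since it cannot be pruned, its weights can be lowered to $(2,2)$, $(1,1,2)$, or $(1,1,1,1)$. The quadratic monomials then give respectively $3$, $4$, or $6$ distinct nonzero classes $mf$, in a group of rank $2$, $3$, or $4$. This contradicts freeness.

Now suppose that the core has several hyperedges. At least two of them are terminal, meaning that only one vertex $u(\eta)$ of $\eta$ lies in other hyperedges. For terminal $\eta$, either $|\eta|\ge3$ or $l_{u(\eta)}\ge2$. If all terminal hyperedges have size two and are attached at the same vertex of weight $2$, then they are the only hyperedges. Their leaves have weight $1$ by the case $(2,2)$ above, so the core is a star.

Otherwise, we can choose terminal hyperedges $\eta_1\ne\eta_2$ such that, if both have size two and share a vertex, that vertex has weight at least $3$. Using the two operations, we reduce to the following hypertree. An ordinary path with $s\ge1$ vertices joins $u_1=u(\eta_1)$ to $u_2=u(\eta_2)$. The only other hyperedges are $\eta_1$ and $\eta_2$, each of size two or three. All weights are $1$, except that each $\eta_j$ of size two adds $1$ to the weight of $u_j$.

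Choose $v_j\in\eta_j\setminus\{u_j\}$. Let $w_j$ be the third vertex of $\eta_j$ if there is one, and let $w_j=u_j$ if not. Then $(a_{w_j}-a_{v_j})h_{\eta_j}$ is divisible by $a_{u_j}^{c_j}$, where $c_j=4-|\eta_j|$. The product of $a_{u_1}^{c_1}a_{u_2}^{c_2}$ with the classes of the $s-1$ edges of the path is zero, because the vertices of the path have total weight $s+c_1+c_2-2$. Therefore
\[a_{v_1}a_{v_2}f+a_{w_1}a_{w_2}f=a_{v_1}a_{w_2}f+a_{w_1}a_{v_2}f .\]
On the other hand, $a_{v_1}a_{v_2}a_{w_2}f\ne0$. To see this, select $w_1$ from $\eta_1$, select $u_2$ from $\eta_2$, and select from each edge of the path the endpoint nearer to $u_1$; the resulting term is the point class. By symmetry, $a_{v_1}a_{v_2}a_{w_1}f\neq0$. So $a_{v_1}a_{v_2}f$ is nonzero and is killed by both $a_{v_1}$ and $a_{v_2}$, whereas neither term on the right is killed by both. The displayed relation thus contradicts freeness.
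\end{proof}

\begin{lemma}\label{lem:tower}
Suppose that the core of each component of a diagram of $F$ is a vertex, a star, or a triple.
\begin{enumerate}
\item[(a)] If no triple occurs, then $A^*(F)=S/\Ann(F)$, and this ring satisfies Poincar\'e duality over $\Z$. Moreover, $\Ann(F)$ is generated by elements $m\lambda$ with $m$ a monomial and $\lambda$ linear.
\item[(b)] If a triple occurs, then $S\to A^*(F)$ is not surjective, and the pairing on $S/\Ann(F)$ is not unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subset of the equations of $F$ in $Y'$ defines a flat, and hence a smooth irreducible variety. We first describe the varieties defined by the cores. A vertex gives a projective space.

A star gives the fiber product over $\P^2$ of the graphs of projections from points. These points are distinct by irreducibility, so we obtain the blow-up of $\P^2$ at them. Its Chow ring is generated by the variable $a$ of the center and the variables $b_j$ of the leaves. The relations are $b_j^2$, $a(a-b_j)$, $b_i(a-b_j)$ for $i\neq j$, and the cubic monomials.

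A triple gives a smooth surface of degree $(1,1,1)$ in $(\P^1)^3$. This is a del Pezzo surface of degree six, so its Picard rank is four. The three hyperplane classes have square zero and pairwise products of degree one, so their Gram determinant is $2$.

The Chow ring of the product of these varieties is the tensor product of their Chow rings. We recover $F$ from this product by undoing the prunings. The bilinear form of a pruned edge $\{u,v\}$ has rank two, by irreducibility. So restoring $v$ amounts to projectivizing the kernel of a surjection $\calO^{\,l_v+1}\to\calO(a_u)$. Since $a_u^2=0$, this adjoins $a_v$ to the Chow ring with the single relation $a_v^{l_v-1}(a_v-a_u)$.

At each such step, the Chow ring and its subring generated by hyperplane classes are both free over their predecessors, with basis $1,a_v,\dots,a_v^{l_v-1}$. Up to sign, the determinant of the pairing on the subring is raised to the power $l_v$. It follows that the image of $S$ in $A^*(F)$ has a nondegenerate pairing, and so equals $S/\Ann(F)$. Both parts now follow from the description of the cores.
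\end{proof}

\subsection{Chow equivalence from duality}

It remains to connect the rings $R_F$ with freeness. Let $\bb_F\subseteq\Ann(F)$ be the ideal spanned by the monomials in $\Ann(F)$ and the differences of two monomials that lie in $\Ann(F)$. Then $S/\bb_F$ is the free abelian group on the distinct nonzero classes $m[F]$. So a diagram of $F$ is free if and only if $\bb_F=\Ann(F)$. Maeno and Numata \cite{MN} compare the analogous two ideals for a matroid.

\begin{lemma}\label{lem:binomial}
For every flat $F$, we have $I_F\subseteq\bb_F$.
\end{lemma}

\begin{proof}
Fix a transverse set $B_F$ cutting out $F$. The components of its forest in Lemma~\ref{lem:cut}(c) partition $[n]$. Multigrade $S$ and $A^*(Y)$ by the total degree in each block, so that $[F]$ is homogeneous.

Suppose that $B_F\sqcup B$ is transverse. We claim that distinct terms in the expansion of $h^B$ have distinct multidegrees. In the forest of $B_F\sqcup B$, contract the edges coming from $B_F$. A term of $h^B$ is a choice of one edge at each $H\in B$. If two different choices had the same multidegree, their symmetric difference would be a nonempty subgraph of a forest in which all degrees are even. This is impossible, and the claim follows. Comparing homogeneous components, we obtain:
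\begin{enumerate}
\item[($*$)] If $B_F\sqcup B$ and $B_F\sqcup B'$ are transverse and $h^B[F]=h^{B'}[F]$, then $h^B-h^{B'}\in\bb_F$.
\end{enumerate}

Any element of $\Ann(F)$ with nonnegative coefficients lies in $\bb_F$, which accounts for the generators (R1). In a generator (R2), we may discard redundant $H_j$. So consider $h^B(h-h')$, where $B_F\sqcup B$ is transverse with intersection $E$. Let $G\supseteq E$ be the intersection of the other members of the circuit. Apply ($*$) to the flat $G$ and the sets $\{H\}$ and $\{H'\}$. It shows that $h-h'$ is an integer combination of elements $a_i$ and $a_i-a_j$ that annihilate $[G]$, and hence $[E]$.

If $a_i[E]=0$, then $h^Ba_i\in\bb_F$ by nonnegativity. If $a_i[E]=a_j[E]\ne0$, we enlarge $B$ by a hyperplane of class $a_i$, respectively $a_j$, as in Lemma~\ref{lem:cut}(a). Then ($*$) gives $h^B(a_i-a_j)\in\bb_F$.
\end{proof}

We use one further known fact \cite{Kim,Via}: if $X$ is a smooth complex projective variety and $A^*(X)\otimes\Q$ is finite-dimensional, then the rational Chow motive of $X$ is a sum of Lefschetz motives. In particular, numerically trivial classes in $A^*(X)$ are torsion.

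\begin{proposition}\label{prop:flat}
For a flat $F$ and any diagram of $F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi_F$ is an isomorphism;
\item[(ii)] $R_F$ satisfies Poincar\'e duality over $\Z$;
\item[(iii)] the diagram is thin and $I_F=\Ann(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tower}(a), condition (iii) implies the other two. Assume (i) or (ii). Then $\Ann(F)/I_F$ is torsion: under (ii) it is zero, and under (i) we apply the fact just quoted. Since $I_F\subseteq\bb_F$ and $S/\bb_F$ is torsion-free, it follows that $\bb_F=\Ann(F)$. So the diagram is free, and Lemma~\ref{lem:core} applies. By Lemma~\ref{lem:tower}(b), a triple would contradict both (i) and (ii). Hence the diagram is thin. Finally, $I_F=\Ann(F)$: this is immediate from (ii), and it follows from (i) by Lemma~\ref{lem:tower}(a).
\end{proof}

\begin{theorem}\label{thm:duality}
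Let $\calA$ be an essential hypersurface arrangement in $\P^{k_1}\times\cdots\times\P^{k_n}$, and let $\calG$ be any building set. Then $\SG$ is a unimodular fan, $\YG$ is the closure of $Y^\circ$ in $X_{\SG}$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\YG\hookrightarrow X_{\SG}$ is a Chow equivalence;
\item[(ii)] $A^*(X_{\SG})$ satisfies Poincar\'e duality over $\Z$;
\item[(iii)] $J_{\calG}=0$, and every relevant flat $F$ has a thin diagram and satisfies $I_F=\Ann(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions are Proposition~\ref{prop:embedding}. By Theorem~\ref{thm:general} and Proposition~\ref{prop:PD}, each of the three conditions says that $J_{\calG}=0$ and that the corresponding condition of Proposition~\ref{prop:flat} holds for all relevant flats.
\end{proof}

\section{Chow equivalence for all building sets}\label{sec:class}

In this section, $\calG$ is the maximal building set unless we say otherwise. The nested sets are then the chains, and the relevant flats are $Y$ and all flats of codimension at least two. We will see that the algebraic conditions in Theorem~\ref{thm:duality}(iii) can be tested in degree two.

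\subsection{The kernel in degree two}

For a proper flat $F$, let $\Lambda_F\subseteq\Ann^1(F)$ be generated by the classes $h$ with $H\cap F=\emptyset$ and the differences $h-h'$ with $H\cap F=H'\cap F\ne F$. Define $K_F=\Ann^1(F)/\Lambda_F$ and
\[\partial\colon\bigoplus_{H\in\calA}\Ann^1(H)\to\bigoplus_{F\ne Y}K_F,\qquad(\lambda_H)_H\mapsto\Big(\sum_{H\supseteq F}\lambda_H\Big)_F.\]

\begin{proposition}\label{prop:degree2}
The map $\kappa\colon(\lambda_F)_F\mapsto\sum_Fx_F\lambda_F$ induces an isomorphism from $\coker\partial$ to the degree-two part of $\ker\varphi_{\calG}$.
\end{proposition}

\begin{proof}
Since $\varphi_Y$ is injective, Theorem~\ref{thm:general} and Lemma~\ref{lem:cut}(d) show that $\kappa$ maps $\bigoplus_F\Ann^1(F)$ onto the degree-two part of the kernel. If $H\not\supseteq F$, then $x_Fh=\sum_{G\subseteq F\cap H}x_Fx_G$, so $x_F\Lambda_F=0$. Also $\kappa\partial=0$, because $h\lambda_H$ already vanishes in $A^*(Y)$.

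Conversely, suppose that $\sum x_F\lambda_F=0$. We can choose lifts $\widetilde\lambda_F=\sum_Hc_{FH}t_H$ such that $\sum x_F\widetilde\lambda_F=0$ in $\widetilde A$. Let $\omega(F,G)=\sum_{H\supseteq G}c_{FH}$ be the coefficient of $x_G$ in $\widetilde\lambda_F$. Then
\begin{equation}\label{eq:skew}
\omega(F,F)=0,\qquad\omega(F,G)=-\omega(G,F)\ \text{ for comparable }F,G.
\end{equation}
For $G$ of codimension two, this gives $\sum_{H\supseteq G}\omega(H,G)=-\omega(G,G)=0$. Two distinct members contain at most one common flat of codimension two. Hence there is a skew-symmetric integer matrix $(b_{HH'})$ such that $\sum_{H'\supseteq G}b_{HH'}=\omega(H,G)$ whenever $G\subset H$ has codimension two in $Y$.

Put $\beta_H=\sum_{H'}b_{HH'}t_{H'}$, so that $\sum_Ht_H\beta_H=0$. Subtract $\sum_{H\supseteq F}\beta_H$ from each $\widetilde\lambda_F$, and let $c$ and $\omega$ now refer to the new family. Then \eqref{eq:skew} still holds, and $\omega(H,G)=0$ for all $G\subset H$ of codimension two in $Y$. Since $\omega(F,F)=0$, for $G\subsetneq F$ we have
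\[\omega(F,G)=\sum_{F'}\omega(F,F'),\qquad \omega(F,F')=\sum_{H\cap F=F'}c_{FH},\]
where $F'$ runs over the flats of codimension one in $F$ that contain $G$.

Taking $F=H$ shows that $\omega(H,G)=0$ for all $G\subseteq H$. So $c_{GH}=\omega(G,H)=0$ whenever $H\supseteq G$. Consequently $\omega(F,F')=-\omega(F',F)=0$ for all $F'\subseteq F$. These equations say that the new $\widetilde\lambda_F$ has class in $\Lambda_F$. For $F=H$, it follows that the class of $\beta_H$ lies in $\Ann^1(H)$. Thus the original $(\lambda_F)_F$ equals $\partial\big((\beta_H)_H\big)$ in $\bigoplus K_F$.
\end{proof}

\subsection{The classification}

Let $\Gamma(\calA)$ be the hypergraph on $[n]$, with weights $k_i$, whose hyperedges are the sets of factors involved in the members of $\calA$ other than hyperplanes. Geometrically, the first requirement in Definition~\ref{def:thin} says that each such member is pulled back from the graph of a linear projection $\P^{k_i}\dashrightarrow\P^1$.

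\begin{theorem}\label{thm:class}
For an essential hypersurface arrangement $\calA$ in $Y=\P^{k_1}\times\cdots\times\P^{k_n}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\YG\hookrightarrow X_{\SG}$ is a Chow equivalence for every building set;
\item[(b)] it is a Chow equivalence for the maximal building set;
\item[(c)] $\partial$ is surjective, and either $\Gamma(\calA)$ is thin or $Y$ is one of $(\P^1)^3$ and $\P^2\times\P^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $\calG'$ be any building set. Its relevant flats are relevant for the maximal building set $\calG$, so $\varphi_{\calG'}$ is surjective by Theorem~\ref{thm:general}. The fan $\SG$ subdivides $\Sigma_{\calG'}$, by \cite[Theorem 4.2]{FM} applied in each cone $\tau_F$. Pullback along the resulting proper birational map $X_{\SG}\to X_{\Sigma_{\calG'}}$ is injective, and its composition with $\varphi_{\calG}$ factors through $\varphi_{\calG'}$. Hence $\varphi_{\calG'}$ is injective, which proves (a).

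Next we show that (b) implies (c). The map $\partial$ is surjective by Proposition~\ref{prop:degree2}. By Proposition~\ref{prop:flat}, every diagram of every flat of codimension at least two is thin. Assume that $Y$ is not one of the two exceptions. Suppose that some member involves at least three factors, or two factors of dimension at least two. By Lemma~\ref{lem:cut}(a), we can cut it by hyperplanes until its diagram is a single hyperedge with weights $(1,1,1)$ or $(2,2)$. At least one hyperplane is used, so we reach a contradiction.

Now consider a simple path in $\Gamma(\calA)$ with at least two edges. A bilinear equation can be solved for either variable given the other. So the intersection of an initial segment of the edges surjects onto its last factor, and it imposes no condition on the next factor. It therefore meets the next edge without being contained in it. Thus the edges of the path are transverse, and the path is a component of a diagram of their intersection. It is therefore thin, and so is $\Gamma(\calA)$.

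Finally, assume (c). Every flat $F$ of codimension at least two has a thin diagram. Indeed, if $\Gamma(\calA)$ is thin, then a diagram is a subgraph with lowered weights. In the two exceptional cases, the only possible non-thin diagram is that of a hypersurface of $Y$. By Proposition~\ref{prop:degree2}, $\varphi_{\calG}$ is injective in degree two. Hence $J_{\calG}=0$, and Theorem~\ref{thm:general} gives $\Ann^1(E)\subseteq I_E$ for each flat $E$ of codimension at least two.

By Lemma~\ref{lem:tower}(a), $\Ann(F)$ is generated by elements $m\lambda$. We apply Lemma~\ref{lem:cut}(a). Either $m\in I_F$, or hyperplanes with product $m$ cut $F$ in a flat $E$ of class $m[F]$. In the second case $\lambda\in\Ann^1(E)\subseteq I_E$, and $mI_E\subseteq I_F$ by Definition~\ref{def:RF}. Thus $I_F=\Ann(F)$, and Theorem~\ref{thm:duality} gives (b).
\end{proof}

For a product arrangement, $\Gamma(\calA)$ has no hyperedges and every flat $F$ is a product of linear subspaces. The group $\Ann^1(F)$ is generated by those $a_i$ for which the $i$th subspace is a point, so $K_F=0$. We thus recover the Chow equivalence of \cite{CDLR}, together with a converse.

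\begin{corollary}
Suppose that all $k_i\ge2$ and $Y\ne\P^2\times\P^2$. Then the conditions of Theorem~\ref{thm:class} hold if and only if $\calA$ is a product arrangement.
\end{corollary}

\begin{proof}
A thin hypergraph with no vertex of weight $1$ has no hyperedges.
\end{proof}

\subsection{Examples}

We close by illustrating the conditions in Theorems~\ref{thm:duality} and~\ref{thm:class}. We write $p_i$ for the $i$th coordinate of a point of $(\P^1)^n$.

\begin{example}
In $(\P^1)^3$, take the hyperplanes $p_1\in\{0,1\}$, $p_2\in\{2,3\}$, and $p_3\in\{0,1\}$, together with the diagonal $\Delta=\{p_1=p_2\}$. Then $K_F=\Z(a_1-a_2)$ for $\Delta$ and for the two curves $\Delta\cap\{p_3=0\}$ and $\Delta\cap\{p_3=1\}$. All other $K_F$ vanish. So $\coker\partial\cong\Z^2$, and Chow equivalence fails for the maximal building set although $\Gamma(\calA)$ is thin.
\end{example}

\begin{example}\label{ex:FM}
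Let $n\ge2$, and let $L_1,\dots,L_n\subset\P^1$ be disjoint finite sets with at least two points each. In $(\P^1)^n$, take the hyperplanes $p_i\in L_i$ and all diagonals $\Delta_{ij}=\{p_i=p_j\}$. The group $K_F$ is generated by the $a_i-a_j$ for which $p_i$ and $p_j$ agree on $F$. Unless $F$ lies in the small diagonal $\delta$, some $p_l$ differs from $p_i$ on $F$. Then $\Delta_{il}\cap F=\Delta_{jl}\cap F\neq F$, so $a_i-a_j\in\Lambda_F$. Points also have $K_F=0$. Thus only $K_\delta$ is nonzero, and $\partial$ is surjective.

We obtain a Chow equivalence for every building set. For the building set consisting of the hyperplanes and the diagonals of all codimensions, $\YG$ is the Fulton--MacPherson space $\P^1[n]$. Here $D_\delta$ meets every other boundary divisor, so the corresponding toric divisor has the same Picard group as $X_{\SG}$. The class $a_1-a_2$ has infinite order in this group but vanishes on $D_\delta$. So $D_\delta$ is not Chow-equivalent to its toric divisor, even rationally. Hence $Y^\circ$ is neither quasilinear \cite{Sch} nor cohomologically tropical \cite{AAPS}.
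\end{example}

\begin{example}
Every star occurs in Theorem~\ref{thm:class}. Choose general points $q_1,q_2\in\P^2$, and projections $\pi_1,\dots,\pi_m\colon\P^2\dashrightarrow\P^1$ from further general points. In $\P^2\times(\P^1)^m$, take the graphs of the $\pi_i$, the hyperplanes $p_i=\pi_i(q_j)$, and the pullbacks of two general lines through each $q_j$. Every flat is a product of copies of $\P^1$ with a point, a line through some $q_j$, or a blow-up of $\P^2$.

Apart from classes of constant coordinates, $\Ann^1(F)$ has generators only in the second case. They identify the class of $\P^2$ with the $i$th class of $(\P^1)^m$, for each graph containing $F$. These differences lie in $\Lambda_F$, since another line through $q_j$ and the hyperplane $p_i=\pi_i(q_j)$ cut the same divisor on $F$. So all $K_F$ vanish, and Theorem~\ref{thm:class} applies.
\end{example}

\begin{example}\label{ex:rational}
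For $r\ge2$, the space $\overline{\mathcal L}^r_4$ is the wonderful compactification of the hyperplanes $p_i=\zeta$ in $(\P^1)^4$, where $\zeta$ runs over the $r$th roots of unity \cite{CDLR}. Add the hypersurface $H=\{p_1p_2p_3=1\}$. If one of $p_1,p_2,p_3$ is fixed at an $r$th root of unity, then the hyperplanes in the other two coordinates cut the same divisors on the resulting flat of $H$. It follows that all $K_F$ vanish, so $J_{\calG}=0$.

The only relevant flats with non-thin diagrams are the $r$ del Pezzo surfaces $H\cap\{p_4=\zeta\}$. For all other relevant flats, $\varphi_F$ is an isomorphism by the last paragraph of the proof of Theorem~\ref{thm:class}. For each of these surfaces,
\[R_F=\Z[a_1,a_2,a_3]/(a_1^2,\ a_2^2,\ a_3^2,\ a_1a_2-a_1a_3,\ a_1a_2-a_2a_3).\]
By Proposition~\ref{prop:PD}, the pairing on $A^*(X_{\SG})$ has determinant $\pm2^r$, so Poincar\'e duality holds over $\Q$. By Theorem~\ref{thm:general}, however, $\coker\varphi_{\calG}$ has rank $r$.
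\end{example}

\end{document}
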